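\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\newtheorem{nota}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{teo}[Def]{Theorem}
\newtheorem*{mainteo}{Theorem~\ref{duality}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Pa}{\mathcal P_\alpha}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tx}{\textnormal}
\newcommand{\Flat}{\textnormal{-Flat}}
\newcommand{\Free}{\textnormal{-}\mathbf{Free}}
\newcommand{\Acc}{\textnormal{-}\mathbf{Acc}}
\newcommand{\Set}{\mathbf{Set}}
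\newcommand{\ev}{\mathrm{ev}}

\title{Dualities for accessible categories from a perfect pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tendas's duality between the $\alpha$-accessible enriched categories with limits of a weakly sound class $\Psi$ and the $\alpha$-complete free cocompletions under $\Psi$-flat colimits. Its special cases include the dualities of Gabriel--Ulmer, Diers, and Makkai--Par\'e. Both sides consist of categories of flat functors, and we show that the tensor product of functors pairs them perfectly. This rests on one lemma, whose conclusion supplies the hypothesis of its own mirror image. There is no need to determine presentable objects or to form Cauchy completions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A small finitely complete category can be reconstructed from its models: it is equivalent to the category of those $\Set$-valued functors on the models which preserve limits and filtered colimits. This is one half of the duality of Gabriel and Ulmer \cite{GU}, which Kelly \cite{Kel:finite} carried over to enriched categories.

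Two classes of limits take part in that statement, the finite limits of the theory and the small limits of its models, and either can be varied. Centazzo and Vitale \cite{CV} replaced the first by a sound doctrine in the sense of \cite{ABLR}; see \cite{DLL} for a 2-categorical treatment and \cite{Ten:sound} for an enriched one. Shrinking the second class to the connected limits leads to the duality of Diers \cite{Die}, and discarding it leads to that of Makkai and Par\'e \cite{MP}.

Tendas \cite[Theorem~3.6]{Ten} showed that the second class can be any \emph{weakly sound} class of weights $\Psi$, small or large. For a regular cardinal $\alpha$, and a base $\V$ that is locally $\alpha$-presentable as a closed category, the result is as follows.

\begin{mainteo}
Homming into $\V$ gives a 2-adjunction
\[
\alpha\tx{-Acc}_\Psi(-,\V)\colon\ \alpha\Acc_\Psi\ \rightleftarrows\ (\Psi^+\Free_\alpha)\op\ :\!\Psi^+\tx{-Free}_\alpha(-,\V),
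\]
and this 2-adjunction is a biequivalence.
\end{mainteo}

On the left are the $\Psi$-complete $\alpha$-accessible $\V$-categories, with the $\V$-functors preserving $\Psi$-limits and $\alpha$-flat colimits. On the right are the $\alpha$-complete free cocompletions of small $\V$-categories under $\Psi$-flat colimits, with the $\V$-functors preserving $\alpha$-small limits and $\Psi$-flat colimits.

\emph{We prove this theorem, under its original hypotheses, as one proves that a finite-dimensional vector space is its own double dual: by exhibiting a perfect pairing.}

Every object on the left has the form $\A=\alpha\Flat(\C,\V)$ for some small $\C$, and every object on the right has the form $\B=\Psi\Flat(\C\op,\V)$. For a fixed $\C$ the two are paired by the tensor product $A*B=\int^CAC\otimes BC$. Lemma~\ref{pairing} says that if either of them has the required limits, then the pairing identifies its dual with the other. But a dual always has the required limits, computed pointwise. So the lemma applies again with the roles exchanged, and the theorem follows.

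The proof in \cite{Ten} computes the two duals by different arguments, in terms of the canonical subcategories $\A_\alpha$ and $\B_{\Psi^+}$ of objects whose representables preserve the relevant flat colimits. One dual is placed among the small $\V$-functors on $\A$ and recognized as a free cocompletion through a theorem of Kelly and Schmitt \cite{KS}; the other is found by Kan extension. To perform one computation after the other, the canonical subcategories of the duals must be determined in turn, which brings in Cauchy completions and their smallness \cite{Joh}. The two resulting chains of equivalences must then be matched with the unit and the counit. Of these steps we keep only the Kan extension. A single, arbitrary $\C$ presents $\A$, its dual, and its double dual, and the match with the unit and counit is read off from the pairing. The argument also extends to bases that are not locally presentable (Remark~\ref{general}).

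What is new is this symmetric use of one pairing; the ingredients are known. The 2-adjunction is constructed as in \cite{Ten}. The closest predecessor of Lemma~\ref{pairing} is \cite[Lemma~3.5]{Ten}, which treats one of its two cases for the canonical presentation. The last step of its proof is a form of the observation of Lack and Tendas that fully faithful left Kan extension reflects flatness (\cite[Lemma~2.7]{LT:flat}, \cite[Lemma~2.5]{Ten}). All of this is proved below. Beyond basic enriched category theory we quote only the two facts in Proposition~\ref{facts}, both of which are also quoted in \cite{Ten}. We do not treat the more general duality for companions in \cite[Chapter~6]{Ten:phd}.

\medskip
\noindent\textbf{Outline.} Section~\ref{setting} fixes the definitions and collects the standard material. Section~\ref{main} contains the pairing lemma and the proof of the theorem. In Section~\ref{examples} we write down the pairing in the classical cases.

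\section{The setting}\label{setting}

\subsection{Background}

Throughout, $\alpha$ is a regular cardinal and $\V$ is a symmetric monoidal closed category, locally $\alpha$-presentable as a closed category \cite{Kel:finite}. Our reference for enrichment is \cite{Kel:book}; as there, ``small'' means essentially small. A \emph{weight} is a $\V$-valued $\V$-functor with small domain, and $\{W,S\}$ and $M*S$ denote weighted limits and colimits.

Let $\C$ be small, with Yoneda embedding $Y\colon\C\op\to[\C,\V]$. For $A\colon\C\to\V$ and $B\colon\C\op\to\V$, the colimit $A*B$ is the tensor product $\int^CAC\otimes BC$. It is symmetric, and cocontinuous in each variable. The Yoneda lemma gives $YC*B\cong BC$ and $A*Y\cong A$.

A $\V$-functor $F\colon\D\to\V$ is \emph{small} if it is a small colimit of representables. In that case $[\D,\V](F,G)$ and $F*H$ exist in $\V$ for all $G\colon\D\to\V$ and $H\colon\D\op\to\V$, even if $\D$ is large.

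We need one example. Let $\D\subseteq[\C,\V]$ be a full subcategory containing the representables, and let $F\colon\D\to\V$ be the restriction of $-*B$. Since $DC\cong\D(YC,D)$, we have $F\cong\int^CBC\otimes\D(YC,-)$. Thus $F$ is small, and the Yoneda lemma gives
\begin{equation}\label{yoneda}
[\D,\V](F,G)\cong[\C\op,\V](B,GY),\qquad F*H\cong HY\op*B,
\end{equation}
$\V$-naturally in any further variables.

\subsection{Soundness and free cocompletions}

\begin{Def}[\cite{LT:limits}]\label{sound}
Let $\Phi$ be a class of weights. A small $F\colon\D\to\V$ is \emph{$\Phi$-flat} if the comparison
\[
F*\{W,S\}\longrightarrow\{W,F*S\}
\]
is invertible for all $W\colon\K\to\V$ in $\Phi$ and all $S\colon\K\otimes\D\op\to\V$. We write $\Phi^+$ for the class of $\Phi$-flat weights, and $\Phi\Flat(\C,\V)\subseteq[\C,\V]$ for the full subcategory of those with domain $\C$.

A $\V$-category $\D$ is \emph{virtually cocomplete} if small limits of representables $\D\to\V$ are small $\V$-functors. The class $\Phi$ is \emph{weakly sound} if, whenever $\D$ is virtually cocomplete and $\Phi$-complete, all small $\Phi$-continuous $\V$-functors $\D\to\V$ are $\Phi$-flat.
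\end{Def}

The definition of flatness has two immediate consequences for pointwise limits and colimits of $\V$-valued $\V$-functors:
\begin{enumerate}
\item[(a)] a $\Phi$-flat colimit of $\Phi$-continuous $\V$-functors is $\Phi$-continuous;
\item[(b)] a $\Phi$-limit of $\Phi^+$-cocontinuous $\V$-functors is $\Phi^+$-cocontinuous.
\end{enumerate}

For small $\C$, the free cocompletion of $\C\op$ under $\Phi^+$-colimits is the closure of the representables in $[\C,\V]$ under these colimits. A $\V$-category equivalent to such a closure is called \emph{$\Phi^+$-free}. The following description is standard (see \cite[Theorem~5.35]{Kel:book} and \cite{KS}).

\begin{lema}\label{free}
Let $\Phi$ be any class of weights, let $\C$ be small, and put $\A=\Phi\Flat(\C,\V)$.
\begin{enumerate}
\item $\A$ is the closure of the representables in $[\C,\V]$ under $\Phi^+$-colimits, and the inclusion $\A\hookrightarrow[\C,\V]$ preserves all limits that exist in $\A$.
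\item $B\mapsto -*B$ is an equivalence from $[\C\op,\V]$ to the $\V$-category of $\Phi^+$-cocontinuous $\V$-functors $\A\to\V$.
\end{enumerate}
\end{lema}
\begin{proof}
(1) The representables lie in $\A$, since $YC*-$ is evaluation at $C$. As $A\mapsto A*-$ takes colimits to pointwise colimits, (a) shows that $\A$ is closed under $\Phi^+$-colimits. Each $A\in\A$ is the $\Phi^+$-colimit $A*Y$ of representables. Limits in $\A$ are pointwise because evaluation at $C$ is $\A(YC,-)$.

(2) Each $-*B$ is $\Phi^+$-cocontinuous on $\A$ by (1). Its composite with $Y$ is $B$, so the first isomorphism in \eqref{yoneda} gives full faithfulness. If $F\colon\A\to\V$ is $\Phi^+$-cocontinuous, then $FA\cong F(A*Y)\cong A*FY$, $\V$-naturally in $A$.
\end{proof}

\subsection{Accessible $\V$-categories}\label{acc}

A weight is \emph{$\alpha$-small} if its domain has fewer than $\alpha$ objects, and its values and the hom-objects of its domain are $\alpha$-presentable. These weights form the class $\Pa$, and we say $\alpha$-complete, $\alpha$-continuous and $\alpha$-flat for the notions relative to $\Pa$.

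\begin{Def}[\cite{BQR}]
A $\V$-category $\A$ is \emph{$\alpha$-accessible} if it has $\alpha$-flat colimits and a small full subcategory $K\colon\E\hookrightarrow\A$ such that each $\A(KE,-)$ preserves $\alpha$-flat colimits and each object of $\A$ is an $\alpha$-flat colimit of objects of $\E$.
\end{Def}

It is well known that this just says that $\A$ is $\Pa^+$-free \cite[Proposition~3.10]{LT:virtual}. Indeed, in $\alpha\Flat(\C,\V)$ one can take $\E$ to consist of the representables. Conversely, given $\E$, the $\V$-functor $N\colon\A\to[\E\op,\V]$ with $NA=\A(K-,A)$ preserves $\alpha$-flat colimits and restricts to the Yoneda embedding of $\E$. So its values are $\alpha$-flat, and every $\alpha$-flat $M$ is isomorphic to $N(M*K)$. It is fully faithful because $\A(A,A')\to[\E\op,\V](NA,NA')$ is invertible for $A\in\E$, and both sides send $\alpha$-flat colimits in the variable $A$ to limits.

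These are the two results that we use without proof.

\begin{prop}\label{facts}\leavevmode
\begin{enumerate}
\item \tx{(\cite{Kel:finite}; see also \cite[Proposition~2.9]{LT:virtual}.)} If $\D$ is small and $\alpha$-complete, every $\alpha$-continuous $\V$-functor $\D\to\V$ is $\alpha$-flat.
\item \tx{(\cite[Proposition~4.18]{LT:virtual}; see also \cite[Remark~3.5]{DL}.)} Every $\alpha$-accessible $\V$-category is virtually cocomplete.
\end{enumerate}
\end{prop}

The first is the weak soundness of $\Pa$, for small domains only. The second verifies the size condition in Definition~\ref{sound}.

\section{The duality}\label{main}

Fix a weakly sound class $\Psi$. To handle the two sides at once, let
\[
(\Phi,\Lambda)\quad\text{stand for either}\quad(\Pa,\Psi)\quad\text{or}\quad(\Psi,\Pa).
\]
Whatever we prove for $(\Phi,\Lambda)$ therefore holds for $(\Lambda,\Phi)$ too.

\begin{Def}
The 2-category $\Phi^+\Free_\Lambda$ has as objects the $\Lambda$-complete $\Phi^+$-free $\V$-categories. Its morphisms are the $\V$-functors preserving $\Lambda$-limits and $\Phi^+$-colimits, and its 2-cells are all $\V$-natural transformations.
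\end{Def}

For $(\Psi,\Pa)$ this is $\Psi^+\Free_\alpha$. For $(\Pa,\Psi)$ it is $\alpha\Acc_\Psi$, by Section~\ref{acc}.

\begin{nota}
For $\A$ in $\Phi^+\Free_\Lambda$, let $\A^*$ consist of the $\V$-functors $\A\to\V$ preserving $\Lambda$-limits and $\Phi^+$-colimits. These are small by Lemma~\ref{free}(2), so they form a $\V$-category with hom-objects $[\A,\V](F,G)$. According to the case, $\A^*$ is what is called $\alpha\tx{-Acc}_\Psi(\A,\V)$ or $\Psi^+\tx{-Free}_\alpha(\A,\V)$ in the theorem.
\end{nota}

Limits commute with limits and colimits with colimits. Hence, by (b) for $\Phi$ and (a) for $\Lambda$,
\begin{equation}\label{pointwise}
\text{$\A^*$ has $\Phi$-limits and $\Lambda^+$-colimits, computed pointwise.}
\end{equation}

\begin{lema}\label{pairing}
Let $\C$ be small, and put $\A=\Phi\Flat(\C,\V)$ and $\B=\Lambda\Flat(\C\op,\V)$. If $\A$ is $\Lambda$-complete, then
\[
P\colon\B\longrightarrow\A^*,\qquad B\longmapsto -*B,
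\]
is an equivalence. In particular, $\B$ is $\Phi$-complete.
\end{lema}
\begin{proof}
A weight $B\colon\C\op\to\V$ lies in $\B$ exactly when $-*B$ is $\Lambda$-continuous on $[\C,\V]$. By Lemma~\ref{free}(2), we have to show that this is equivalent to $-*B$ being $\Lambda$-continuous on $\A$. One implication holds because $\A\hookrightarrow[\C,\V]$ preserves limits.

Suppose then that $-*B$ is $\Lambda$-continuous on $\A$. There is a full subcategory $\D\subseteq\A$, containing the representables, for which the small $\V$-functor $F=(-*B)|_\D$ is $\Lambda$-flat:
\begin{itemize}
\item If $(\Phi,\Lambda)=(\Pa,\Psi)$, take $\D=\A$. It is $\Psi$-complete by hypothesis and virtually cocomplete by Proposition~\ref{facts}(2), so the weak soundness of $\Psi$ applies to $F$.
\item If $(\Phi,\Lambda)=(\Psi,\Pa)$, let $\D$ be the closure of the representables in $\A$ under $\alpha$-small limits. It is small, because up to isomorphism there is only a set of $\alpha$-small weights and the closure is reached in $\alpha$ steps. So Proposition~\ref{facts}(1) applies to $F$.
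\end{itemize}
Let $J\colon\D\hookrightarrow[\C,\V]$ be the inclusion. For $X\in[\C,\V]$, the presheaf $H=[\C,\V](J-,X)$ satisfies $HY\op\cong X$, so \eqref{yoneda} gives
\[
X*B\ \cong\ F*[\C,\V](J-,X),
\]
$\V$-naturally in $X$. This exhibits $-*B\colon[\C,\V]\to\V$ as a $\Lambda$-flat colimit of the continuous $\V$-functors $[\C,\V](JD,-)$. By (a) it is $\Lambda$-continuous, as required.

The last assertion follows from \eqref{pointwise}.
\end{proof}

\begin{teo}[{\cite[Theorem~3.6]{Ten}}]\label{duality}
Homming into $\V$ gives a 2-adjunction
\[
\alpha\tx{-Acc}_\Psi(-,\V)\colon\ \alpha\Acc_\Psi\ \rightleftarrows\ (\Psi^+\Free_\alpha)\op\ :\!\Psi^+\tx{-Free}_\alpha(-,\V),
\]
and this 2-adjunction is a biequivalence.
\end{teo}
\begin{proof}
\emph{The 2-adjunction.} By Lemma~\ref{free}(1), any $\A$ in $\Phi^+\Free_\Lambda$ is equivalent to some $\Phi\Flat(\C,\V)$. So $\A^*$ lies in $\Lambda^+\Free_\Phi$ by Lemma~\ref{pairing}. Precomposition preserves the pointwise limits and colimits of \eqref{pointwise}, and thus $(-)^*$ is a contravariant 2-functor in each direction. Transposition gives a 2-natural isomorphism
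\[
\Phi^+\Free_\Lambda(\A,\B^*)\ \cong\ \Lambda^+\Free_\Phi(\B,\A^*).
\]
Indeed, by \eqref{pointwise} both sides consist of the $\V$-functors $T\colon\A\otimes\B\to\V$ with $T(A,-)\in\B^*$ and $T(-,B)\in\A^*$ for all $A$ and $B$. The unit and the counit are the transposes of identities, namely the evaluation $\V$-functors $\ev\colon\A\to\A^{**}$ for the two values of $(\Phi,\Lambda)$.

\emph{The biequivalence.} We must show that $\ev$ is an equivalence, and by 2-naturality we may assume that $\A=\Phi\Flat(\C,\V)$. Put $\B=\Lambda\Flat(\C\op,\V)$. By Lemma~\ref{pairing}, $P\colon\B\to\A^*$ is an equivalence and $\B$ is $\Phi$-complete. The same lemma therefore applies to $(\Lambda,\Phi)$ and $\C\op$, and says that
\[
Q\colon\A\longrightarrow\B^*,\qquad A\longmapsto A*-,
\]
is an equivalence. Now $\ev(A)(PB)=(PB)(A)=A*B$, functorially in $A$ and $B$; that is,
\[
P^*\circ\ev=Q.
\]
Since $P^*$ and $Q$ are equivalences, so is $\ev$.
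\end{proof}

\begin{obs}\label{general}
The particular classes, and the local presentability of $\V$, mattered only in the choice of $\D$. For a weakly sound $\Lambda$, the first choice works whenever $\A$ is virtually cocomplete. The second, with $\Lambda$-limits in place of $\alpha$-small ones, works whenever $\Lambda$ is a small set: the closure is then small \cite[Section~3.5]{Kel:book}, and so trivially virtually cocomplete. The same proof thus gives a biequivalence
\[
\Phi^+\Free_\Lambda\ \simeq\ (\Lambda^+\Free_\Phi)\op
\]
for any two weakly sound small sets of weights, over any complete and cocomplete symmetric monoidal closed $\V$. For locally presentable $\V$, a version with two classes is indicated in \cite[Remark~3.8]{Ten}.
\end{obs}

\section{Examples}\label{examples}

The classical dualities are derived from Theorem~\ref{duality} in \cite[Section~4]{Ten}. Here we only record what the pairing between $\A=\alpha\Flat(\C,\V)$ and $\B=\Psi\Flat(\C\op,\V)$ becomes in each of them.

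If $\Psi$ consists of all weights, then $\B$ is the Cauchy completion of $\C$. For Cauchy complete $\C$ the pairing is therefore the evaluation $(A,C)\mapsto AC$ of a model at an object of the theory. This is the case of Gabriel--Ulmer and Kelly.

If $\V=\Set$ and $\Psi$ is the class for connected limits, then for Cauchy complete $\C$ the objects of $\B$ are the families $(C_i)_{i\in I}$ of objects of $\C$. Pairing $A$ with such a family gives $\coprod_iAC_i$. This is the case of Diers.

If $\Psi$ is empty, then $\B=[\C\op,\V]$. For $\V=\Set$ and $\alpha=\aleph_0$, the equivalence $Q$ is the familiar correspondence between flat functors and points of a presheaf topos. This is the case of Makkai and Par\'e.

Finally, if $\Psi=\Pa$, the duality exchanges $\alpha\Flat(\C,\V)$ and $\alpha\Flat(\C\op,\V)$, as noted after \cite[Corollary~4.6]{Ten}. Take for instance $\V=\mathbf{Ab}$, $\alpha=\aleph_0$, and $\C$ a ring $R$. The pairing is then the tensor product of flat left and flat right $R$-modules. The flat modules on either side have finite limits exactly when the weak global dimension of $R$, computed on that side, is at most $2$. The last assertion of Lemma~\ref{pairing} thus specializes to the left--right symmetry of this condition.

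\end{document}
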